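\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\ep}{\varepsilon}

\title{Legendrian contact homology and stable tame isomorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the stable tame isomorphism class of the Chekanov--Eliashberg algebra is a strictly finer invariant of Legendrian knots in $\R^3$ than its quasi-isomorphism class. For every $n$ we give $n$ Legendrian twist knots with the same classical invariants, whose algebras are quasi-isomorphic over $\Z$ but pairwise not stably isomorphic. They are distinguished by a Reidemeister torsion.
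\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Lambda$ be an oriented Legendrian knot in the standard contact $\R^3$, with rotation number zero. Its Chekanov--Eliashberg algebra \cite{Ch,ENS} is a $\Z$-graded differential graded algebra (DGA)
\[
\cA(\Lambda)=\big(\Z\langle t^{\pm1},q_1,\dots,q_r\rangle,\partial\big),
\]
freely generated by the Reeb chords $q_i$ and by an invertible cycle $t$ of degree zero. Reducing modulo $2$ and setting $t=1$ gives Chekanov's original algebra, which we denote by $\cA_2(\Lambda)$. This paper compares two equivalence relations between such algebras.

\begin{definition}[\cite{Ch,ENS}]
A \emph{stabilization} adjoins two free generators $g,g'$ with $\partial g=g'$. An \emph{elementary automorphism} is a graded automorphism that replaces one generator $q_i$ by $\pm t^aq_it^b+f$, where $f$ does not involve $q_i$, and fixes the other generators. Two DGAs are \emph{stably isomorphic} if they become isomorphic after finitely many stabilizations. They are \emph{stable tame isomorphic} if the isomorphism can be chosen to be a product of elementary automorphisms and a relabelling of the generators.
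\end{definition}

The stable tame isomorphism class of $\cA(\Lambda)$ is a Legendrian isotopy invariant \cite{Ch,ENS}. Stably isomorphic algebras are \emph{quasi-isomorphic}: they are joined by a chain of DGA maps inducing isomorphisms in homology. Much of the theory uses only this weaker relation, for instance the homology algebra and the derived category of modules; see the survey \cite{EN}. To our knowledge, the following question has been open since the algebra was introduced.

\begin{question}
If two Legendrian knots in $\R^3$ have quasi-isomorphic Chekanov--Eliashberg algebras, are these algebras stable tame isomorphic?
\end{question}

The question resembles the comparison of homotopy type with simple homotopy type. M.~Sullivan \cite{Sul} and Su\'arez \cite{Sua} showed that along a Hamiltonian isotopy a Floer complex with twisted coefficients changes only by births, deaths and handle slides, so that its Whitehead torsion is constant. Su\'arez used this to prove that certain exact Lagrangian cobordisms are products. We take over this idea. Stabilizations are births and elementary automorphisms are handle slides, so a torsion should be preserved by stable tame isomorphisms, while a quasi-isomorphism has no reason to preserve it.

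Torsion has since been applied to nearby Lagrangians \cite{AK}, Fukaya categories \cite{Kim}, monotone Lagrangians \cite{Cha} and Lagrangian fillings \cite{DG}. Closest in spirit to this paper is the work of \'Alvarez-Gavela and Igusa \cite{AI}, continued in \cite{AIS}, which distinguishes Legendrians of dimension at least two by torsions of generating families. In these works the coefficients are twisted by a fundamental group. For a knot in $\R^3$ that source is not available, since the ambient space is contractible and $Wh(\Z)=0$. Our torsion comes instead from an element $1+xy$, built from two Reeb chords, which is invertible in the homology of the algebra.

The answer to the question is negative, even for knots with the same classical invariants.

\begin{maintheorem}
For every $n\geq2$ there are Legendrian knots $\Lambda_1,\dots,\Lambda_n$ in $\R^3$ with the following properties.
\begin{enumerate}
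\item They are smoothly isotopic to one twist knot, with $4n+3$ crossings, and they all have $tb=1$ and rotation number $0$.
\item The algebras $\cA(\Lambda_i)$ are quasi-isomorphic, by maps that fix $t$.
\item For $i\neq j$, the algebras $\cA_2(\Lambda_i)$ and $\cA_2(\Lambda_j)$ are not stably isomorphic. In particular $\cA(\Lambda_i)$ and $\cA(\Lambda_j)$ are not stable tame isomorphic.
\end{enumerate}
\end{maintheorem}

Statement (2) also holds when $t$ is central, when $t=-1$, and for the algebras $\cA_2(\Lambda_i)$. So the answer is the same for all the usual choices of coefficients. We also find infinitely many stable tame isomorphism classes inside one quasi-isomorphism class (Corollary \ref{cor:infinite}).

Legendrian twist knots were classified by Etnyre, Ng and V\'ertesi \cite{ENV}, using linearized contact homology together with results of Ozsv\'ath and Stipsicz \cite{OS} from knot Floer homology. We therefore do not claim new isotopy classes of knots. The new statements are (2) and (3), which concern their algebras.

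In section \ref{sec:dga} we define the knots, compute their algebras and construct the quasi-isomorphisms. Section \ref{sec:torsion} collects the facts on Reidemeister torsion that we need. In section \ref{sec:main} we define the torsion of a semi-free DGA, prove its invariance and compute it for our knots. This proves the Main Theorem, apart from the identification of the knot types and the discussion of sign conventions, which are given in section \ref{sec:signs}.

\section{The Chekanov--Eliashberg algebra with $\Z$-coefficients}
\label{sec:dga}

In this section we study a family of fronts with four strands. Number the strands from top to bottom, and write $\sigma_k$ for a crossing of the strands $k$ and $k+1$. The \emph{plat} of a word in $\sigma_1,\sigma_2,\sigma_3$ is the front obtained by drawing the crossings from left to right, and joining the strands $1,2$ and the strands $3,4$ by cusps at both ends. Put
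\[
\sA=\sigma_2\sigma_1\sigma_1\sigma_2,\qquad \sB=\sigma_2\sigma_3\sigma_3\sigma_2 .
\]
For a word $w$ in the letters $\sA,\sB$, let $\Lambda_w$ be the plat of
\[
\sigma_2\,\sigma_2\; w\;\sigma_2 .
\]
Since $\sA$ and $\sB$ are pure braids, $\Lambda_w$ is a knot. The empty word gives the trefoil.

The goal of the section is the following result.

\begin{theorem}\label{thm:qi}
If $w$ begins with $\sA\sB$, then $\cA(\Lambda_w)$ is quasi-isomorphic to $\cA(\Lambda_{\sA\sB})$, by maps that fix $t$.
\end{theorem}

\subsection{The algebra of a plat}

\subsubsection{Setting}
We use Ng's description of the algebra in terms of fronts \cite{Ng}, in the bordered form due to Sivek \cite{Si}, with signs as in \cite{NRSSZ}. The generators are the crossings and the two right cusps $e_1,e_2$. The cusps have degree $1$.

On a vertical line between two crossings, let $\mu_i$ be the Maslov potential of strand $i$. For $i<j$, let $m_{ij}$ be the element of the algebra that counts the parts of discs lying to the left of the line and meeting it between the strands $i$ and $j$. These elements and the differential are computed from left to right by the following rules.
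\begin{enumerate}
\item Just after the left cusps, $m_{12}=m_{34}=1$ and the other $m_{ij}$ vanish.
\item A crossing $c$ of type $\sigma_k$ has degree $|c|=\mu_k-\mu_{k+1}$ and differential $\partial c=m_{k,k+1}$, both read on its left. On its right we have $m'_{k,k+1}=0$ and
\begin{align*}
m'_{ik}&=m_{i,k+1}+m_{ik}c, & m'_{i,k+1}&=m_{ik} && (i<k),\\
m'_{kj}&=m_{k+1,j}, & m'_{k+1,j}&=m_{kj}-(-1)^{|c|}c\,m_{k+1,j} && (j>k+1).
\end{align*}
The other entries do not change.
\item At the right cusps, $\partial e_1=t+m_{12}$ and $\partial e_2=1+m_{34}$.
\end{enumerate}
The Leibniz rule is $\partial(ab)=(\partial a)b+(-1)^{|a|}a\,\partial b$.

\subsubsection{The differential of $\Lambda_w$}
Start with the potentials $(1,0,0,-1)$. Each of $\sigma_2$, $\sA$, $\sB$ restores these values, so they define a Maslov potential on $\Lambda_w$. All three words end with $\sigma_2$, so $m_{23}=0$ after each of them. At such a place we call
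\[
(U,P,Q,V,H)=(m_{12},m_{13},m_{24},m_{34},m_{14})
\]
the \emph{state}. The first four entries have degree $0$, and $H$ has degree $1$. A single crossing $c$ of type $\sigma_2$ is a cycle of degree $0$, and it changes the state to $(P+Uc,\,U,\,V,\,Q-cV,\,H)$.

Call the first two crossings $x$ and $y$, and put
\[
u=1+xy,\qquad v=1+yx,\qquad\text{so that } ux=xv .
\]
The state after these crossings is $(u,x,-x,v,0)$. If $(U,P,Q,V,H)$ is the state after $w$, and $z$ is the last crossing, then
\begin{equation}\label{eq:end}
\partial z=0,\qquad \partial e_1=t+P+Uz,\qquad \partial e_2=1+Q-zV .
\end{equation}

\begin{lemma}\label{lem:letters}
The four crossings $c_1,c_2,c_3,c_4$ of a letter have degrees $0,1,-1,0$, and $\partial c_1=\partial c_3=0$. Let $(U,P,Q,V,H)$ be the state before the letter, and use primes for the state after it. For the letter $\sA$,
\begin{gather*}
\partial c_2=P+Uc_1,\qquad \partial c_4=c_3U,\\
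U'=U,\quad P'=0,\quad Q'=Q-c_1V,\quad H'=H+c_2V,\quad V'=V+c_3H'-c_4Q'.
\end{gather*}
For the letter $\sB$,
\begin{gather*}
\partial c_2=Q-c_1V,\qquad \partial c_4=Vc_3,\\
V'=V,\quad Q'=0,\quad P'=P+Uc_1,\quad H'=H+Uc_2,\quad U'=U+H'c_3+P'c_4.
\end{gather*}
In each of these states $U,P,Q,V$ are cycles, and
\begin{equation}\label{eq:H}
\partial H=-UQ-PV .
\end{equation}
\end{lemma}

\begin{proof}
The degrees follow from the potentials. The table lists the entries after each crossing, first for $\sA$ and then for $\sB$. Each row is obtained from the preceding one by rule (2), starting in both cases from the top row.
\[
\begin{array}{c|cccccc}
 & m_{12}&m_{13}&m_{14}&m_{23}&m_{24}&m_{34}\\ \hline
 & U&P&H&0&Q&V\\ \hline
c_1\ (\sigma_2)& P+Uc_1&U&H&0&V&Q'\\
c_2\ (\sigma_1)& 0&0&V&U&H'&Q'\\
c_3\ (\sigma_1)& 0&U&H'&c_3U&V+c_3H'&Q'\\
c_4\ (\sigma_2)& U&0&H'&0&Q'&V'\\ \hline
c_1\ (\sigma_2)& P'&U&H&0&V&Q-c_1V\\
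c_2\ (\sigma_3)& P'&H'&U&V&0&0\\
c_3\ (\sigma_3)& P'&U+H'c_3&H'&Vc_3&V&0\\
c_4\ (\sigma_2)& U'&P'&H'&0&0&V
\end{array}
\]
The differentials are read from the table.

The last assertion holds for $(u,x,-x,v,0)$, because $ux=xv$. Assume it holds before a letter. For $\sA$ we get
\[
\partial H'=-UQ-PV+(P+Uc_1)V=-UQ',\qquad \partial V'=c_3UQ'-c_3UQ'=0 .
\]
For $\sB$ we get
\[
\partial H'=-UQ-PV+U(Q-c_1V)=-P'V,\qquad \partial U'=-P'Vc_3+P'Vc_3=0 .
\]
The remaining entries are clearly cycles.
\end{proof}

\subsection{Algebraic cancellation}

All DGAs in this subsection are free as abelian groups. We use that an acyclic complex of free abelian groups is contractible. Consequently a quasi-isomorphism between complexes of free abelian groups is a homotopy equivalence. A cycle of degree zero is called a \emph{homotopy unit} if its class has a two-sided inverse in the ring $H_0$.

\begin{lemma}\label{lem:extend}
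Let $\phi:R\to R'$ be a quasi-isomorphism of DGAs and let $f\in R$ be a homogeneous cycle. Adjoin a free generator $g$, with $\partial g=f$ over $R$ and $\partial g=\phi(f)$ over $R'$. Then the induced map $R\langle g\rangle\to R'\langle g\rangle$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Filter both sides by the number of occurrences of $g$. The filtrations are increasing, exhaustive, and start at $0$. On the $k$-th graded piece the map is $\phi^{\otimes(k+1)}$, up to a shift, and this is a homotopy equivalence.
\end{proof}

\begin{lemma}\label{lem:cancel}
Let $U\in R$ be a homotopy unit and let $f\in R$ be a homogeneous cycle. Adjoin free generators $b,c$ with $\partial b=0$, and with $\partial c=f\pm Ub$ or $\partial c=f\pm bU$. Then the inclusion $R\to R\langle b,c\rangle$ is a quasi-isomorphism. If $f=0$, so is the retraction $R\langle b,c\rangle\to R$ that sends $b$ and $c$ to zero.
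\end{lemma}

\begin{proof}
Filter by the total number of occurrences of $b$ and $c$. The term $f$ disappears in the associated graded complex. In the first case the $k$-th graded piece is $E^{\otimes k}\otimes R$, where $E=Rb\oplus Rc$ is, up to shift and sign, the cone of right multiplication by $U$ on $R$. This cone is acyclic, hence contractible. So the graded pieces with $k\geq1$ are acyclic, which proves the first claim.

In the second case the graded piece is $R\otimes E^{\otimes k}$, where $E=bR\oplus cR$ is the cone of left multiplication by $U$, and the same argument applies. Finally, the retraction is a left inverse of the inclusion.
\end{proof}

\subsection{Homotopy units}

Let $R_w$ be the sub-DGA generated by $t^{\pm1}$, $x$, $y$ and the crossings of $w$. Let $(U_w,P_w,Q_w,V_w,H_w)$ be the state after $w$. Its entries lie in $R_w$, and $\cA(\Lambda_w)=R_w\langle z,e_1,e_2\rangle$.

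\begin{lemma}\label{lem:step}
Let $\sC$ be a letter with crossings $c_1,\dots,c_4$, and let $S=R_w\langle c_1,c_2\rangle\subset R_{w\sC}$. Assume that $U_w$ and $V_w$ are homotopy units in $S$. Then the retraction $\pi:R_{w\sC}\to S$ that kills $c_3$ and $c_4$ is a quasi-isomorphism, and $U_{w\sC},V_{w\sC}$ are homotopy units in $R_{w\sC}$.
\end{lemma}

\begin{proof}
We have $\partial c_4=c_3U_w$ or $\partial c_4=V_wc_3$, so Lemma \ref{lem:cancel} shows that $\pi$ is a quasi-isomorphism. By Lemma \ref{lem:letters}, $\pi(U_{w\sC})=U_w$ and $\pi(V_{w\sC})=V_w$.
\end{proof}

\begin{proposition}\label{prop:units}
If $w$ begins with $\sA\sB$, then $U_w$ and $V_w$ are homotopy units in $R_w$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:step} and induction on the length of $w$, it is enough to prove that $U_\sA$ and $V_\sA$ are homotopy units in $S=R_\sA\langle b_1,b_2\rangle$. Here $a_1,\dots,a_4$ denote the crossings of the first letter $\sA$, and $b_1,\dots,b_4$ those of the second letter $\sB$. Put
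\[
f=x+ua_1,\qquad g=x+a_1v .
\]
By Lemma \ref{lem:letters},
\begin{gather*}
U_\sA=u,\qquad Q_\sA=-g,\qquad V_\sA=v+a_3H_\sA+a_4g,\\
\partial a_2=f,\qquad \partial a_4=a_3u,\qquad \partial H_\sA=ug,\qquad \partial b_2=-g-b_1V_\sA .
\end{gather*}
Expanding the products gives the identities
\begin{equation}\label{eq:inverses}
\begin{aligned}
u(1+a_1y)&=1+fy, &\qquad (1+a_1y)u&=1+gy,\\
v(1+ya_1)&=1+yf, &\qquad (1+ya_1)v&=1+yg,
\end{aligned}
\end{equation}
and also
\begin{equation}\label{eq:g}
g(1+ya_1)=(1+a_1y)f .
\end{equation}

Let $\alpha=a_4(1+a_1y)+a_3a_2y$. Then $\partial\alpha=a_3(1+fy)-a_3fy=a_3$. Hence $\gamma=a_4-\alpha u$ is a cycle, and
\[
V_\sA=v+\gamma g+\partial(\alpha H_\sA).
\]
In the ring $H_0(S)$ we therefore have
\[
f=0,\qquad V_\sA=v+\gamma g,\qquad g=-b_1(v+\gamma g).
\]
Multiply the last equation on the right by $1+ya_1$. By \eqref{eq:inverses} and \eqref{eq:g} the result is $0=-b_1$. Thus $g=0$ in $H_0(S)$. Now \eqref{eq:inverses} shows that $U_\sA=u$ and $V_\sA=v$ are invertible in $H_0(S)$.
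\end{proof}

\begin{remark}
The letter $\sA$ alone gives only a one-sided inverse. There is a DGA map from $\cA(\Lambda_\sA)$ to the ring $\Z\langle s,s'\rangle/(ss'-1)$, given by
\[
t\mapsto-1,\quad x\mapsto1,\quad y\mapsto s-1,\quad a_1\mapsto-s',\quad z\mapsto s',
\]
with all other generators sent to zero. It takes $u$ to $s$, which is not invertible. This is why our words begin with $\sA\sB$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:qi}}

\begin{proof}
Let $w$ begin with $\sA\sB$, and let $\sC$ be a letter. It suffices to compare $\cA(\Lambda_{w\sC})$ with $\cA(\Lambda_w)$. We omit the subscript $w$ from the state after $w$.

By Proposition \ref{prop:units} and Lemma \ref{lem:step}, the retraction $\pi:R_{w\sC}\to S=R_w\langle c_1,c_2\rangle$ is a quasi-isomorphism. Three applications of Lemma \ref{lem:extend} extend it to a quasi-isomorphism
\[
\cA(\Lambda_{w\sC})\longrightarrow \mathcal{B}=S\langle z,e_1,e_2\rangle .
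\]
By \eqref{eq:end} and Lemma \ref{lem:letters}, the differential of $\mathcal B$ satisfies
\[
\begin{array}{lll}
\partial e_1=t+Uz, & \partial e_2=1+Q-(c_1+z)V & \text{if }\sC=\sA,\\[2pt]
\partial e_1=t+P+U(c_1+z),\quad & \partial e_2=1-zV & \text{if }\sC=\sB.
\end{array}
\]
Change the generators as follows. Put $z'=z+c_1$. Put $(e_1',e_2')=(e_1+c_2,e_2)$ if $\sC=\sA$, and $(e_1',e_2')=(e_1,e_2+c_2)$ if $\sC=\sB$. In both cases
\[
\partial e_1'=t+P+Uz',\qquad \partial e_2'=1+Q-z'V .
\]
So $R_w\langle z',e_1',e_2'\rangle$ is a copy of $\cA(\Lambda_w)$. The algebra $\mathcal B$ is obtained from it by adjoining $c_1$ and $c_2$, with $\partial c_2=P+Uc_1$ or $\partial c_2=Q-c_1V$. Since $U$ and $V$ are homotopy units, Lemma \ref{lem:cancel} shows that the inclusion $\cA(\Lambda_w)\to\mathcal B$ is a quasi-isomorphism. Both maps fix $t$.
\end{proof}

\section{Reidemeister torsion}
\label{sec:torsion}

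We recall the torsion of an acyclic complex, following Milnor \cite[\S3]{Mi}. From now until section \ref{sec:signs}, $F$ is a field of characteristic $2$. In particular there are no signs, and the order of a basis does not matter.

\subsection{The torsion of an acyclic complex}

Let $(C,d)$ be a finite-dimensional acyclic $\Z$-graded complex over $F$, with a preferred basis in each degree. For each $k$ choose a family $\mathbf b_k$ in $C_k$ which $d$ maps to a basis of $dC_k$. Then $d\mathbf b_{k+1}\cup\mathbf b_k$ is a basis of $C_k$. Let $\Delta_k$ be its determinant with respect to the preferred basis.

\begin{definition}
The \emph{torsion} of $C$ is $\tau(C)=\prod_k\Delta_k^{(-1)^k}\in F^\times$.
\end{definition}

It does not depend on the families $\mathbf b_k$.

\subsection{Properties}

We use three facts. The first and the third follow directly from the definition, and the second is \cite[Theorem 3.1]{Mi}.
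\begin{enumerate}
\item[(T1)] A chain isomorphism which has determinant $1$ in every degree preserves the torsion.
\item[(T2)] Let $C'\subset C$ be a subcomplex spanned by part of the basis, and suppose that $C/C'$ is acyclic. Then $C$ is acyclic if and only if $C'$ is, and in that case $\tau(C)=\tau(C')\tau(C/C')$.
\item[(T3)] Let $C$ be a based complex $C_1\to C_0\to C_{-1}$, and let $I\subset C_0$ be spanned by part of the basis. Suppose that the maps $C_1\to C_0/I$ and $I\to C_{-1}$ are isomorphisms. Then $C$ is acyclic, and
\[
\tau(C)=\frac{\det(C_1\to C_0/I)}{\det(I\to C_{-1})}.
\]
\end{enumerate}

\section{Reidemeister torsion and the Chekanov--Eliashberg algebra}
\label{sec:main}

Let $\cA=(\F_2\langle q_1,\dots,q_r\rangle,\partial)$ be a $\Z$-graded DGA. An \emph{augmentation} is a unital algebra map $\ep:\cA\to F$ which vanishes in nonzero degrees and satisfies $\ep\partial=0$. A pair of augmentations plays the role of the twisted coefficients of \cite{Sul,Sua}.

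Given augmentations $\ep_0,\ep_1$, let $C(\ep_0,\ep_1)$ be the graded $F$-vector space with preferred basis $q_1,\dots,q_r,*$, where $|*|=-1$. Let $D:\cA\to C(\ep_0,\ep_1)$ be the additive map defined by
\[
D(q_i)=q_i,\qquad D(ab)=\ep_1(b)\,D(a)+\ep_0(a)\,D(b).
\]
It preserves degrees. Define
\[
d*=0,\qquad dq_i=D(\partial q_i)+\big(\ep_0(q_i)+\ep_1(q_i)\big)*.
\]
For every $a\in\cA$ we have
\begin{equation}\label{eq:dD}
dD(a)=D(\partial a)+\big(\ep_0(a)+\ep_1(a)\big)*,
\end{equation}
because both sides obey the same product rule as $D$ and agree on the generators. Taking $a=\partial q_i$ gives $d^2=0$.

The quotient of this complex by $*$ is the bilinearized complex of Bourgeois and Chantraine \cite{BC}. The functional $\ep_0+\ep_1$ on it appears in \cite{BG}, and the additional generator is analogous to the unit in the augmentation category of \cite{NRSSZ}. When $C(\ep_0,\ep_1)$ is acyclic, we write $\tau(\ep_0,\ep_1)$ for its torsion.

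\begin{definition}
The \emph{torsion set} of $\cA$ over $F$ is
\[
T_F(\cA)=\{\tau(\ep_0,\ep_1)\mid C(\ep_0,\ep_1)\text{ is acyclic}\}\subset F^\times .
\]
\end{definition}

\subsection{Main results of the section}

\begin{theorem}\label{thm:inv}
Stably isomorphic DGAs have the same torsion set. In particular $T_F(\cA_2(\Lambda))$ is a Legendrian isotopy invariant.
\end{theorem}

For a word $w$, let $N_\sA$ and $N_\sB$ be the numbers of occurrences of the two letters. Put $N=N_\sA+N_\sB$ and $k(w)=N_\sA-N_\sB$.

\begin{theorem}\label{thm:comp}
Let $w$ be a nonempty word, and let $\ep_0,\ep_1$ be augmentations of $\cA_2(\Lambda_w)$. The complex $C(\ep_0,\ep_1)$ is acyclic if and only if $\ep_0$ and $\ep_1$ differ on $x$ or on $y$. In that case
\[
\tau(\ep_0,\ep_1)=\left(\frac{\ep_0(1+xy)}{\ep_1(1+xy)}\right)^{k(w)}.
\]
Moreover, $T_F(\cA_2(\Lambda_w))=\{\lambda^{k(w)}\mid\lambda\in F^\times\}$.
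\end{theorem}

\subsection{Invariance}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
We treat stabilizations and isomorphisms separately.

\emph{Stabilizations.} Adjoin $g,g'$ with $\partial g=g'$. Every augmentation of $\cA$ extends to the stabilization, and every augmentation of the stabilization restricts to $\cA$. For any pair of augmentations of the stabilization, the complex of $\cA$ is a subcomplex spanned by part of the basis. The quotient is the complex $g\mapsto g'$, which is acyclic with torsion $1$. By (T2) the torsion set does not change.

\emph{Isomorphisms.} Let $\phi:\cA\to\cA'$ be an isomorphism of DGAs. Then $\ep\mapsto\ep\phi$ is a bijection between their augmentations. Given augmentations $\ep_0,\ep_1$ of $\cA'$, define
\[
J:C(\ep_0\phi,\ep_1\phi)\to C'(\ep_0,\ep_1),\qquad J(q_i)=D'(\phi(q_i)),\quad J(*)=* .
\]
The product rule gives $JD=D'\phi$. Together with \eqref{eq:dD}, this shows that $J$ is a chain map. It also shows that $J$ is invertible, with inverse the map associated with $\phi^{-1}$.

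It remains to compute the determinant of $J$ in each degree. The definition of $J$ and the proof that it is invertible do not use the equations $\ep_i\partial=0$. They apply to arbitrary graded algebra maps $\ep_0,\ep_1$ from $\cA'$ to any field of characteristic $2$. Such maps are given by arbitrary values on the generators of degree zero, and the determinant of $J$ in a fixed degree is a polynomial over $\F_2$ in these values. This polynomial has no zero over the algebraic closure of $\F_2$, so it is the constant $1$. We conclude by (T1).
\end{proof}

\subsection{The torsion of $\Lambda_w$}

Fix a word $w$ of length $N\geq1$, and work modulo $2$ with $t=1$. Denote the crossings of the $j$-th letter by $c_1^j,\dots,c_4^j$, and the state after $j$ letters by $(U_j,P_j,Q_j,V_j,H_j)$. The initial state, for $j=0$, is $(u,x,x,v,0)$.

\subsubsection{The augmentations}

\begin{lemma}\label{lem:aug}
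Let $\ep$ be an augmentation of $\cA_2(\Lambda_w)$, and put $\lambda=1+\ep(x)\ep(y)$. Then $\lambda\neq0$, and
\[
\ep(U_j)=\ep(V_j)=\lambda\quad(j\geq0),\qquad \ep(P_j)=\ep(Q_j)=0\quad(j\geq1).
\]
Furthermore,
\begin{equation}\label{eq:values}
\ep(c_1^1)=\ep(x)/\lambda,\qquad \ep(c_1^j)=0\quad(j\geq2),\qquad \ep(z)=1/\lambda .
\end{equation}
Conversely, every pair of values of $x$ and $y$ with $\lambda\neq0$ is attained by an augmentation.
\end{lemma}

\begin{proof}
For either choice of the first letter, $\ep(\partial c_2^1)=0$ reads $\ep(x)=\lambda\,\ep(c_1^1)$. If $\lambda$ were zero, then $\ep(x)$ would be zero, which would give $\lambda=1$. So $\lambda\neq0$.

Assume that $\ep(U_{j-1})=\ep(V_{j-1})=\lambda$. If the $j$-th letter is $\sA$, then $U_j=U_{j-1}$ and $P_j=0$, so $\partial H_j=U_jQ_j$ by \eqref{eq:H}. Hence $\ep(Q_j)=0$. The formula $V_j=V_{j-1}+c_3^jH_j+c_4^jQ_j$ then gives $\ep(V_j)=\lambda$. If the letter is $\sB$, the same argument applies, using $\partial H_j=P_jV_j$. The values \eqref{eq:values} now follow from $\ep(\partial c_2^j)=0$ and $\ep(\partial e_1)=0$.

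For the converse, define $\ep$ by \eqref{eq:values} and send every $c_4^j$ to zero. By Lemma \ref{lem:letters} and induction, $\ep$ takes the state after each letter to $(\lambda,0,0,\lambda,0)$. It therefore vanishes on all $\partial c_2^j$ and on $\partial e_1$ and $\partial e_2$. It vanishes on the other differentials, which are zero or have degree $-1$.
\end{proof}

\subsubsection{The differential}

Fix augmentations $\ep_0,\ep_1$. Write $x_i=\ep_i(x)$, $y_i=\ep_i(y)$ and $\lambda_i=1+x_iy_i$. The complex $C=C(\ep_0,\ep_1)$ has three terms:
\[
C_1=\langle c_2^j,e_1,e_2\rangle,\qquad C_0=\langle x,y,z,c_1^j,c_4^j\rangle,\qquad C_{-1}=\langle *,c_3^j\rangle,
\]
where $1\leq j\leq N$. Let $E_j\subset C_0$ be the span of $dc_2^1,\dots,dc_2^j$.

\begin{lemma}\label{lem:mod}
For $j\geq1$, the following congruences hold modulo $E_j$:
\[
D(P_j)\equiv D(Q_j)\equiv0,\qquad D(U_j)\equiv D(u),\qquad D(V_j)\equiv D(v).
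\]
\end{lemma}

\begin{proof}
The element $H_j$ has degree $1$ and involves only $x$, $y$ and the crossings of the first $j$ letters. So $D(H_j)$ is a combination of $c_2^1,\dots,c_2^j$. By \eqref{eq:dD}, $D(\partial H_j)=dD(H_j)$ lies in $E_j$.

Suppose that the $j$-th letter is $\sA$. Then $P_j=0$ and $U_j=U_{j-1}$. By Lemma \ref{lem:aug},
\[
D(\partial H_j)=D(U_jQ_j)=\lambda_0D(Q_j),
\]
so $D(Q_j)\in E_j$. We have $D(c_3^jH_j)=0$, because both factors have nonzero degree. Therefore
\[
D(V_j)=D(V_{j-1})+\ep_0(c_4^j)\,D(Q_j)\equiv D(V_{j-1}).
\]

Suppose that the letter is $\sB$. Then $Q_j=0$ and $V_j=V_{j-1}$. In the same way $D(\partial H_j)=\lambda_1D(P_j)$, so $D(P_j)\in E_j$, and
\[
D(U_j)=D(U_{j-1})+\ep_1(c_4^j)\,D(P_j)\equiv D(U_{j-1}).
\]
The lemma follows by induction on $j$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:comp} and of the Main Theorem}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
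Suppose first that $(x_0,y_0)=(x_1,y_1)$. By \eqref{eq:values}, the two augmentations agree on $x$, $y$, $z$ and all $c_1^j$. These generators are $\partial$-cycles, so $d$ vanishes on them. Hence $dC_0$ has dimension at most $N$, while $C_{-1}$ has dimension $N+1$. The complex is not acyclic.

Suppose next that $x_0\neq x_1$. We apply (T3) with $I=\langle x,c_4^1,\dots,c_4^N\rangle$.

We have $dx=(x_0+x_1)*$. Modulo $*$, Lemmas \ref{lem:letters} and \ref{lem:aug} give $dc_4^j=\lambda_1c_3^j$ for a letter $\sA$, and $dc_4^j=\lambda_0c_3^j$ for a letter $\sB$. So the map $I\to C_{-1}$ is triangular, and
\begin{equation}\label{eq:lower}
\det(I\to C_{-1})=(x_0+x_1)\,\lambda_1^{N_\sA}\lambda_0^{N_\sB}.
\end{equation}

Now consider the map $C_1\to C_0/I$. Modulo $x$, $y$ and the crossings of the earlier letters, $dc_2^j=\lambda_0c_1^j$ for a letter $\sA$, and $dc_2^j=\lambda_1c_1^j$ for a letter $\sB$. By \eqref{eq:end} and Lemmas \ref{lem:aug} and \ref{lem:mod}, we have modulo $E_N$
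\[
de_1\equiv\lambda_1^{-1}D(u)+\lambda_0z,\qquad de_2\equiv\lambda_0^{-1}D(v)+\lambda_1z,
\]
where
\[
D(u)=y_1x+x_0y,\qquad D(v)=y_0x+x_1y .
\]
Changing the columns $de_1,de_2$ by elements of $E_N$ does not alter the determinant. After this change they involve only $y$ and $z$ modulo $I$, and the matrix is block triangular. Thus
\begin{equation}\label{eq:upper}
\det(C_1\to C_0/I)=\lambda_0^{N_\sA}\lambda_1^{N_\sB}\,
\det\begin{pmatrix}x_0/\lambda_1 & x_1/\lambda_0\\ \lambda_0&\lambda_1\end{pmatrix}
=(x_0+x_1)\,\lambda_0^{N_\sA}\lambda_1^{N_\sB}.
\end{equation}
Both \eqref{eq:lower} and \eqref{eq:upper} are nonzero. By (T3) the complex is acyclic, with torsion $(\lambda_0/\lambda_1)^{k(w)}$.

If $y_0\neq y_1$, take $I=\langle y,c_4^1,\dots,c_4^N\rangle$ instead. The first row of the $2\times2$ matrix becomes $(y_1/\lambda_1,\ y_0/\lambda_0)$. In both determinants the factor $x_0+x_1$ is replaced by $y_0+y_1$, and their quotient is the same.

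Finally, let $\lambda\in F^\times$. Lemma \ref{lem:aug} provides augmentations with $(x_0,y_0)=(1,\lambda+1)$ and $(x_1,y_1)=(0,0)$. Their torsion is $\lambda^{k(w)}$, which completes the description of the torsion set.
\end{proof}

\begin{corollary}\label{cor:k}
Let $w,w'$ be nonempty words. If $\cA_2(\Lambda_w)$ and $\cA_2(\Lambda_{w'})$ are stably isomorphic, then $|k(w)|=|k(w')|$.
\end{corollary}

\begin{proof}
Take $F=\F_2(s)$. By Theorem \ref{thm:comp}, the order of vanishing at $s=0$ maps the torsion set of $\cA_2(\Lambda_w)$ onto $k(w)\Z$. The claim follows from Theorem \ref{thm:inv}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
For $1\leq i\leq n$ put
\[
w_i=\sA\sB\,\sA^{\,n+i-2}\,\sB^{\,n-i},\qquad \Lambda_i=\Lambda_{w_i}.
\]
Each word has length $2n$, and $k(w_i)=2(i-1)$. Statement (1) follows from Proposition \ref{prop:type} below, and statement (2) is Theorem \ref{thm:qi}. The first part of (3) follows from Corollary \ref{cor:k}. The second part follows from the first, since a stable tame isomorphism over $\Z$ induces one between the algebras $\cA_2$.
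\end{proof}

For $n=2$ the words are $\sA\sB\sA\sB$ and $\sA\sB\sA\sA$, and the field $\F_4$ already separates them. Their torsion sets over $\F_4$ are $\{1\}$ and $\F_4^\times$.

Since $k(\sA\sB\sA^j)=j$, Theorem \ref{thm:qi} and Corollary \ref{cor:k} also give the following.

\begin{corollary}\label{cor:infinite}
The algebras of the knots $\Lambda_{\sA\sB\sA^j}$, $j\geq0$, are all quasi-isomorphic, and no two of them are stable tame isomorphic.
\end{corollary}

\section{Knot types and signs}
\label{sec:signs}

Two points were postponed: the classical invariants of $\Lambda_w$, and the dependence of section \ref{sec:dga} on conventions.

\subsection{Classical invariants}

Orient all the knots $\Lambda_w$ in the same way at the upper left cusp.

\begin{proposition}\label{prop:type}
The knot $\Lambda_w$ has $tb=1$ and rotation number $0$. Its oriented smooth type depends only on the length $N$ of $w$, and it is a twist knot with $2N+3$ crossings.
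\end{proposition}

\begin{proof}
The rotation number vanishes because the front has a $\Z$-valued Maslov potential. The invariant $tb$ is the sum of $(-1)^{|q|}$ over the generators $q$. The crossings $x,y,z$ contribute $3$, the cusps contribute $-2$, and each letter contributes $0$.

As a smooth knot in $S^3$, a plat with four strands is the union of two trivial tangles. They are glued by the mapping class of the four-punctured sphere that the braid defines, and the knot type depends only on this mapping class. The classes $\sigma_1^2$ and $\sigma_3^2$ are the Dehn twists about a curve enclosing the punctures $1,2$ and a curve enclosing the punctures $3,4$. On the sphere these curves are isotopic. Hence $\sA$ and $\sB$ define the same mapping class, and the knot type depends only on $N$. The resulting identification of the knots is the identity on the left tangle, so it respects their orientations.

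The braid $\sigma_1^2\sA$ is the full twist on the first three strands. It defines the trivial mapping class, because a curve enclosing three punctures also bounds a once-punctured disc. Therefore $\Lambda_w$ is smoothly the plat of $\sigma_2^2\sigma_1^{-2N}\sigma_2$. This is the standard alternating diagram of the two-bridge knot with continued fraction $[2,2N,1]=[2,2N+1]$, which is a twist knot with $2N+3$ crossings.
\end{proof}

\subsection{Conventions}

\subsubsection{Signs at the cusps}
Some references let the left cusps contribute signs, so that rule (1) of section \ref{sec:dga} becomes $m_{12}=\eta_1$, $m_{34}=\eta_2$ with $\eta_i=\pm1$. This has a simple effect. Multiply $c_2,c_3$ by $\eta_1$ in each letter $\sA$ and by $\eta_2$ in each letter $\sB$, and multiply $e_i$ by $\eta_i$. Then each state becomes
\[
(\eta_1U,\ \eta_1P,\ \eta_2Q,\ \eta_2V,\ \eta_1\eta_2H),
\]
and we recover the differential of section \ref{sec:dga}, except that the constant terms $t$ and $1$ in \eqref{eq:end} are multiplied by $\eta_1$ and $\eta_2$.

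The proof of Theorem \ref{thm:qi} does not use the values of these constant terms. It therefore holds for every choice of these signs, for $t$ replaced by $\pm t^{\pm1}$, and for a base point at each right cusp. Section \ref{sec:main} takes place modulo $2$ with $t=1$, where all these choices agree.

\subsubsection{Other coefficients}
The only property of the ground ring $\Z$ used in Lemmas \ref{lem:extend} and \ref{lem:cancel} is that acyclic complexes of free modules are contractible. This holds over every ring of finite global dimension. So the proof of Theorem \ref{thm:qi} applies without change over $\Z[t^{\pm1}]$ with $t$ central, over $\Z$ with $t=-1$, and over $\F_2$ with $t=1$. Each of these algebras specializes to $\cA_2$, so statement (3) of the Main Theorem also rules out a stable tame isomorphism in each of these versions.

\end{document}
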